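# A Short Proof of the Doubling Theorem for Errorless Over-loaded CDMA Codes

Claude

*Autonomous unpublished manuscript*

*Abstract:* Pad, Marvasti, Alishahi and Akbari proved that if $\mathbf C$ is an errorless $m\times n$ signature matrix, then $\lceil (m-1)\log_3 2\rceil$ users can be added to $\mathbf H_2\otimes\mathbf C$ without creating errors. Later papers reached $m-1$ users by designing special signatures and verifying them. We show that no design is needed. A sum of $\{1,-1\}$-vectors which is again a $\{1,-1\}$-vector equals their entrywise product up to sign, and the products can be counted by inspection. This gives $m-1$ users in a few lines, and shows that they may be admitted one at a time with any signatures that keep the system errorless. The same count covers general Kronecker products and all numbers of chips.

## I. Introduction

A synchronous CDMA system is over-loaded when it has more users than chips. Its signatures are then linearly dependent, but a noiseless receiver can still recover all the data if distinct binary inputs produce distinct outputs. Following [1], a $\{1,-1\}$-matrix with this property is called a COW (Codes for Over-loaded Wireless) matrix. Such matrices also arise in coin weighing, where the classical constructions are those of Lindström and of Cantor and Mills [2-3].

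The main existence theorem of Pad, Marvasti, Alishahi and Akbari [1, Theorem 2] states that, for every $m\times n$ COW matrix $\mathbf C$, one can append $\lceil (m-1)\log_3 2\rceil$ columns to

$$\mathbf H_2\otimes \mathbf C=\begin{bmatrix}\mathbf C&\mathbf C\\ \mathbf C&-\mathbf C\end{bmatrix}$$

and obtain a COW matrix. Repeating this step makes the over-loading factor unbounded and gives 164 users on 64 chips. The proof in [1] appends one column at a time and bounds the number of unusable columns by a case analysis.

Dashmiz, Pad and Marvasti [4] replaced this count with an explicit block of $m-1$ columns, which raises 164 to 193. Alishahi et al. [5] gave another explicit block, together with a version for general alphabets. Kulhandjian, Pados and their co-authors [6-7] used entrywise products of columns to certify explicit extensions of Sylvester-Hadamard matrices.

In this paper we combine the one-column-at-a-time scheme of [1] with the entrywise products of [6-7]. Neither ingredient is ours. Our observation is that together they remove both the case analysis and the explicit block: every unusable column is a product, and there are visibly too few products.

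Section II fixes the model. Section III contains the whole proof and compares it with the earlier ones. Further consequences of the count are given in Section IV, and Section V concludes the paper.

## II. Preliminaries-Channel Model

A *sign vector* or *sign matrix* has all its entries in $\{1,-1\}$. With $m$ chips, $n$ users, equal powers and no noise, the received vector is $Y=\mathbf CX$, where the columns of the $m\times n$ sign matrix $\mathbf C$ are the signatures and $X\in\{1,-1\}^n$ is the data. The matrix is COW if this map is one-to-one.

The differences of two data vectors are exactly the vectors of $\{-2,0,2\}^n$. Hence $\mathbf C$ is COW if and only if

$$\mathbf CX=0,\quad X\in\{-1,0,1\}^n\quad\Longrightarrow\quad X=0. \tag{1}$$

Products of sign vectors are taken entry by entry, and the empty product is the all-one vector $\mathbf 1$. A sign $\pm$ in front of a vector applies to the whole vector. We write $[U;V]$ for $U$ stacked on top of $V$.

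## III. Doubling a COW Matrix

### III.1 The Theorem and Its Proof

**Lemma 1** If $W,V_1,\dots,V_t$ are sign vectors and $W=\pm V_1\pm\cdots\pm V_t$, then $W=\pm V_1\cdots V_t$.

*Proof*: The sign vectors $-W,\pm V_1,\dots,\pm V_t$ add up to zero, so in each coordinate exactly half of them equal $-1$. Their product is therefore the same in every coordinate, that is, $WV_1\cdots V_t=\pm\mathbf 1$. ∎

**Theorem 1** Let $\mathbf C$ be an $m\times n$ COW matrix. Then $\mathbf H_2\otimes\mathbf C$ is COW, and every COW matrix obtained from it by appending $k<m-1$ columns accepts one more column. In particular, $\mathbf H_2\otimes\mathbf C$ extends to a $2m\times(2n+m-1)$ COW matrix.

*Proof*: If $\mathbf CX_1+\mathbf CX_2=\mathbf CX_1-\mathbf CX_2=0$, then $\mathbf CX_1=\mathbf CX_2=0$. Thus $\mathbf H_2\otimes\mathbf C$ inherits (1) from $\mathbf C$.

Suppose that $k$ columns have been appended and the matrix is still COW. By (1), a sign vector that cannot be appended is a signed sum of distinct columns, so by Lemma 1 it is their product up to sign. The old columns have the form $[U;\pm U]$, and so do their products and the negatives of these. There are $2^{m+1}$ sign vectors of this form, and the new columns have $2^k$ subsets. Hence at most

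$$2^{m+1}\cdot 2^k \tag{2}$$

of the $2^{2m}$ sign vectors cannot be appended. For $k<m-1$, this is not all of them. ∎

Since $m-1\ge\lceil (m-1)\log_3 2\rceil$, Theorem 1 contains [1, Theorem 2] for every $m$ and every $\mathbf C$.

**Example 1** Starting from the matrix $[1]$, Theorem 1 gives COW matrices of sizes $2\times2$, $4\times5$, $8\times13$, $16\times33$, $32\times81$ and $64\times193$, the same sizes as in [4]. By induction, $m=2^p$ chips carry $n=\frac m2\log_2m+1$ users, so $n/m\to\infty$.

### III.2 Comparison with Earlier Proofs

The proof in [1, Appendix C] counts signed sums directly. It intersects the set of signed sums of old columns with an arbitrary integer translate of the cube. It then solves a pair of linear equations for each chip, sorts the solutions into two types, and separates an even case from an odd one. Adding over $3^k$ translates gives the bound $2^{m+1}3^k$. Lemma 1 replaces all of this. It also explains the factor $\log_32$: a new column enters a sum in three ways, but enters a product in only two.

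The proof in [4, Appendix A] prescribes a triangular block, multiplies the enlarged system by the inverse Hadamard transform, and eliminates the new unknowns by comparing parities.

The shortest earlier argument that we know is obtained by specializing [5, Theorem 14]. Let $\tilde{\mathbf I}$ and $\tilde{\mathbf J}$ be the $m\times m$ identity and all-one matrices with the last column deleted, and append $[\tilde{\mathbf J};2\tilde{\mathbf I}-\tilde{\mathbf J}]$. For a $\{-1,0,1\}$-vector $[X_1;X_2;Z]$ in the kernel, adding the two block equations gives $\mathbf CX_1+\tilde{\mathbf I}Z=0$. The entries of $\mathbf CX_1$ have a common parity and the last one is zero, so $Z$ is even and vanishes. One finishes as in the first paragraph of our proof.

That argument is also short, and Lemma 1 is itself a parity fact in multiplicative form. The simplification over [4-5] is therefore in the ingredients more than in the number of lines. There is no block to find and no enlarged system to solve. Once the starting matrix is known to be COW, all we use is that the two halves of each column agree up to sign.

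The conclusion is also stronger. The proof in [1] shows that *every* short extension can be continued, while the explicit proofs give this up in order to reach $m-1$. Theorem 1 has both features.

## IV. Further Consequences of the Count

Nothing in this section is needed for Theorem 1. We first show that the new signatures can be drawn at random.

**Corollary 1** Let $\mathbf C$ be an $m\times n$ COW matrix and let $k\le m-1$. If $k$ independent, uniformly random sign columns are appended to $\mathbf H_2\otimes\mathbf C$, the result fails to be COW with probability less than $2^{k-(m-1)}$.

*Proof*: By (2), the first failure occurs at the new column $j+1$ with probability at most $2^{j-(m-1)}$. Sum over $0\le j<k$. ∎

Thus, for the number of columns in [1, Theorem 2], all but an exponentially small fraction of the choices work.

The count uses little about $\mathbf H_2\otimes\mathbf C$, and we record its general form.

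**Lemma 2** Let $\mathbf D$ be a COW matrix with $M$ rows. Suppose that its columns lie in a nonempty set $\mathcal G$ of at most $2^g$ sign vectors which is closed under products and negation. Then $M-g$ columns can be appended to $\mathbf D$ so that the result is COW.

*Proof*: After $k$ columns have been appended, (1) and Lemma 1 show that each unusable vector is an element of $\mathcal G$ times the product of a subset of the new columns. There are at most $2^{g+k}$ such vectors, which is less than $2^M$ for $k<M-g$. ∎

The next statement contains both Theorems 1 and 2 of [1].

**Theorem 2** If $\mathbf C$ is an $m\times n$ COW matrix and $\mathbf P$ is an invertible $r\times r$ sign matrix, then $(r-1)(m-1)$ columns can be appended to $\mathbf P\otimes\mathbf C$ so that the result is COW.

*Proof*: As in [1], multiplication by $\mathbf P^{-1}\otimes\mathbf I_m$ turns $\mathbf P\otimes\mathbf C$ into $\mathbf I_r\otimes\mathbf C$, so (1) holds for $\mathbf P\otimes\mathbf C$. Its columns lie in

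$$\mathcal G=\{T\otimes U: T\in\{1,-1\}^r,\ U\in\{1,-1\}^m\},$$

which is closed under products and negation. Since $T\otimes U=(-T)\otimes(-U)$, we have $|\mathcal G|\le2^{r+m-1}$. Lemma 2 supplies $rm-(r+m-1)=(r-1)(m-1)$ columns. ∎

Two codes with different numbers of chips can be joined in the same way.

**Theorem 3** If $\mathbf A$ and $\mathbf B$ are COW matrices of sizes $a\times n$ and $b\times n'$ with $b\le a$, then there is an $(a+b)\times(n+n'+b-1)$ COW matrix.

*Proof*: Let $\mathbf A_1$ consist of the first $b$ rows of $\mathbf A$ and $\mathbf A_2$ of the remaining rows, if any. With $\mathbf J$ an all-one matrix, put

$$\mathbf D=\begin{bmatrix}\mathbf A_1&\mathbf B\\ \mathbf A_2&\mathbf J\\ \mathbf A_1&-\mathbf B\end{bmatrix}.$$

Suppose that $\mathbf D[X_1;X_2]=0$ for a $\{-1,0,1\}$-vector $[X_1;X_2]$. Subtracting the third block row from the first gives $\mathbf BX_2=0$, so $X_2=0$. Then $\mathbf AX_1=0$, so $X_1=0$. Hence $\mathbf D$ is COW. Its columns are among the $2^{a+1}$ sign vectors $[U;V;\pm U]$, and this set is closed under products and negation. Lemma 2 supplies $(a+b)-(a+1)=b-1$ columns. ∎

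This recovers the classical code size for every number of chips.

**Corollary 2 (Lindström [2])** Let $\gamma(m)$ be the total number of ones in the binary expansions of $0,1,\dots,m-1$. For every $m\ge1$ there is an $m\times(\gamma(m)+1)$ COW matrix.

*Proof*: For $m=1$, take $[1]$. Otherwise write $m=a+b$, where $a$ is a power of two and $1\le b\le a$. For $0\le j<b$, the expansion of $a+j$ has one more 1 than that of $j$. Hence $\gamma(m)=\gamma(a)+\gamma(b)+b$, and Theorem 3 completes the induction. ∎

**Note 1** All these sizes carry over to optical CDMA by the conversion in [1, Theorem 3]. Negate columns of the COW matrix $\mathbf C$ so that its first row is all ones, and take the $\{0,1\}$-matrix $(\mathbf J+\mathbf C)/2$. If this matrix annihilates $X\in\{-1,0,1\}^n$, its first row gives $\mathbf JX=0$. Then $\mathbf CX=0$, and so $X=0$.

## V. Conclusion

The doubling theorem for COW matrices reduces to the inequality $2^{m+1}2^k<2^{2m}$, once sums of signatures are replaced by their products. The argument gives $m-1$ additional users without constructing their signatures, and it applies unchanged to other ways of combining codes.

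The resulting sizes, such as $64\times193$, match the classical ones and do not improve on them. The count says nothing once every sign vector is a product of columns up to sign. Approaching the 239 users on 64 chips conjectured in [1] will need a further idea.

## References

[1] P. Pad, F. Marvasti, K. Alishahi and S. Akbari, "A class of errorless codes for over-loaded synchronous wireless and optical CDMA systems," arXiv:0801.4706, 2008.

[2] B. Lindström, "On a combinatory detection problem I," *Publ. Math. Inst. Hungar. Acad. Sci.*, vol. 9, pp. 195-207, 1964.

[3] D. G. Cantor and W. H. Mills, "Determination of a subset from certain combinatorial properties," *Canad. J. Math.*, vol. 18, pp. 42-48, 1966.

[4] Sh. Dashmiz, P. Pad and F. Marvasti, "New bounds for binary and ternary overloaded CDMA," arXiv:0901.1683, 2009.

[5] K. Alishahi, S. Dashmiz, P. Pad, F. Marvasti, M. H. Shafinia and M. Mansouri, "The enigma of CDMA revisited," arXiv:1005.0677, 2010.

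[6] M. Kulhandjian and D. A. Pados, "Uniquely decodable code-division via augmented Sylvester-Hadamard matrices," *Proc. IEEE Wireless Communications and Networking Conference*, 2012.

[7] M. Kulhandjian, C. D'Amours, H. Kulhandjian, H. Yanikomeroglu, D. A. Pados and G. Khachatrian, "Fast decoder for overloaded uniquely decodable synchronous CDMA," arXiv:1806.03958, 2018. See Propositions 2 and 4 for the product criteria.
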